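# Cohen–Macaulay and Gorenstein edge rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the graphs whose edge ring $\Bbbk[x_ux_v: uv\in E]$ is Cohen–Macaulay. The criterion is combinatorial and shows that the property does not depend on the field. We also classify all graphs with Gorenstein edge ring, and prove the depth conjecture of Hibi, Higashitani, Kimura and O'Keefe. The main tool is a Hochster-type formula for local cohomology, derived from the Gallai–Edmonds theorem.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph, $\Bbbk$ a field, and $\Bbbk[G]=\Bbbk[x_ux_v:uv\in E]$ the edge ring. The program behind Katzman's paper [Kz] is to read the algebraic properties of this ring from $G$.

### Previous results

* **Complete intersections** were characterized by Katzman [Kz] for bipartite graphs. The general case is treated in [TT, BGR].
* **Normality** of $\Bbbk[G]$, for connected $G$, is equivalent to the absence of an *exceptional pair*: two disjoint odd cycles with no edge between them [OH1, SVV]. Normal edge rings are Cohen–Macaulay [Ho].
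* **Gorenstein** edge rings were characterized in the normal case [OH2].
* **Cohen–Macaulayness** is called a fundamental open question in [HHKO]; see also [HK]. The partial results include a criterion for $(R_1)$ [HK], a necessary condition for $(S_2)$ [HiK], an obstruction for sparse graphs [KHO], and non-normal families satisfying $(S_2)$ [SD, DS]. The general criterion for semigroup rings [TH] is homological and involves the field.
* **Depth.** It is conjectured in [HHKO] that the depth is at least $7$ for connected non-bipartite graphs on at least $7$ vertices. That paper shows that depth $7$ occurs in every dimension $\geq 7$.

### New results

The ring $\Bbbk[G]$ is the tensor product of the edge rings of the components of $G$, and bipartite graphs are covered by the normal theory. So **we assume that $G$ is connected and non-bipartite**. Then $\dim\Bbbk[G]=n:=|V|$. We write $\Gamma(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $b(X)=\sum_{v\in X}b_v$.

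A *weight* is a vector $b\in\mathbb Z^V$ with $b(V)$ even. The *cost* of a component $C$ of $G-U$ is $b_t$ if $C=\{t\}$ is an isolated vertex with $b_t<0$. Otherwise it is $0$ or $1$, according to the parity of $b(C)$. A nonempty set $U\subseteq V$ is *$b$-admissible* if
$$b(U)\ \ge\ \text{the total cost of the components of } G-U .$$
Let $\mathcal A_b$ be the poset of $b$-admissible sets under inclusion.

**Theorem A.** For every weight $b$,
$$H^i_{\mathfrak m}(\Bbbk[G])_b\cong\widetilde H_{n-1-i}(\mathcal A_b;\Bbbk).$$

An *obstruction* in $G$ consists of a weight $b$, a set $K\subseteq V$ such that every component of $G[K]$ is non-bipartite, and a set $N\subseteq\Gamma(K)$, with the following property. The family
$$\mathcal T=\{U\cap N:\ U\in\mathcal A_b,\ U\cap K=\emptyset\}$$
is nonempty, does not contain $\emptyset$, and each of its members is disjoint from another member.

For example, join two triangles by two paths of length two, with middle vertices $c,d$. Let $K$ be the union of the triangles and $N=\{c,d\}$. Put $b=1$ on $K$ and $b=0$ on $N$. Then $\mathcal T=\{\{c\},\{d\}\}$.

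**Theorem B (main theorem).** The following are equivalent.

1. $\Bbbk[G]$ is Cohen–Macaulay for some field $\Bbbk$.
2. $\Bbbk[G]$ is Cohen–Macaulay for every field $\Bbbk$.
3. $G$ has no obstruction.

Field independence is not a formal consequence of Theorem A, since every finite simplicial complex occurs, up to homotopy, as some $\mathcal A_b$ (Example 8.1).

**Theorem C.** If $G$ has an exceptional pair, and $\ell$ is the least total length of one, then $\operatorname{depth}\Bbbk[G]\ge\ell+1$. In particular, $\operatorname{depth}\Bbbk[G]\ge7$ whenever $n\ge7$.

Theorem B quantifies over weights. We eliminate the weights for a class of graphs that turns out to contain all the Gorenstein ones.

A set $W\subseteq V$ is an *odd separator* if $G-W$ has two non-bipartite components whose neighbourhoods both equal $W$. A component $D$ of $G-W$ is *one-sided* if it is bipartite and all its edges to $W$ start in the same colour class. We call $W$ *tied* if the hypergraph on $W$ with edges $\Gamma(D)$, for $D$ one-sided, is connected. A single vertex is always tied.

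Consider pairs $(U,T)$ of the following two kinds:

* $U=\{v\}$ and $T=\emptyset$;
* $T\neq\emptyset$ is independent, $U=\Gamma(T)$, and the edges between $T$ and $U$ form a connected graph.

Such a pair is a *facet pair* if all components of $G-(U\cup T)$ are non-bipartite. Let $\kappa(U,T)$ be the number of these components. Facet pairs index the facets of the edge cone [OH1, Theorem 1.7]. Call $G$ *thin* if $\kappa\le2$ for all facet pairs. For instance, $G$ is thin if it has no three odd cycles that are pairwise exceptional.

**Theorem D.** If $\Bbbk[G]$ is Cohen–Macaulay, then every odd separator is tied. The converse holds for thin graphs.

**Theorem E.** $\Bbbk[G]$ is Gorenstein if and only if the following three conditions hold.

1. $G$ is thin.
2. Every odd separator is tied.
3. There is $a\in\mathbb Z^V$ such that, for every facet pair, $a(U)-a(T)=2-\kappa(U,T)$ and $a(C)$ is odd for every component $C$ of $G-(U\cup T)$.

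### Conventions

In Sections 3–5 loops are allowed. A loop is an odd cycle, and a vertex with a loop is never isolated. Thus Theorem B covers all algebras generated by quadratic monomials.

Posets are identified with their order complexes. *Acyclic* means nonempty with zero reduced homology, over $\mathbb Z$ unless stated otherwise. We use Quillen's fibre lemma, and the fact that pointwise comparable order-preserving maps are homotopic [Bj, §10]. The definition of an obstruction was inspired by Lawrence's "total asymmetry" characterization of lopsided sets [La].

## 2. Tutte sets form a contractible poset

For a simple graph $H$, let $\operatorname{def}(U)$ be the number of odd-order components of $H-U$, minus $|U|$. Let $O(U)$ be the union of these odd components. Let $D(H)$ be the set of vertices missed by some maximum matching, and put $A(H)=\Gamma(D(H))$.

The Tutte–Berge and Gallai–Edmonds theorems [LP, Chapter 3] state the following.

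* A maximum matching misses $\max_U\operatorname{def}(U)$ vertices.
* The maximum is attained at $U=A(H)$, and $O(A(H))=D(H)$.
* The set $U=A(H)$ has the following property.

**(GE)** The odd components of $H-U$ are factor-critical, the even components have perfect matchings, and each nonempty $W\subseteq U$ is adjacent to more than $|W|$ odd components.

Conversely, (GE) forces $U=A(H)$. Indeed, Hall's theorem gives a matching that misses exactly $\operatorname{def}(U)$ vertices, including any prescribed vertex of $O(U)$. Every matching misses at least that many vertices of $O(U)$. So $D(H)=O(U)$ and $A(H)=U$.

**Proposition 2.1.** For every $\theta$, the poset $\{U:\operatorname{def}(U)\ge\theta\}$ is empty or contractible.

*Proof.* Order all subsets of $V(H)$ linearly, calling a set *better* if it has larger $\operatorname{def}$, or equal $\operatorname{def}$ and smaller $|O|$. Break the remaining ties arbitrarily. A member of an inclusion interval $J=[U_0,U_1]$ is *locally best* if no member of $J$ comparable with it under inclusion is better.

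*Claim: $J$ has only one locally best member.*

Deleting $U_0$, we may assume $U_0=\emptyset$. For each component $Q$ of $H-U_1$, make $Q\cup\Gamma(Q)$ a clique. For $U\subseteq U_1$ this does not change the vertex sets of the components of $H-U$. Now the neighbourhood of each vertex outside $U_1$ is a clique.

Let $U$ be locally best, and put $A=A(H-U)$. By (GE), each vertex of $A$ has two non-adjacent neighbours, so $A\subseteq U_1$. We have $\operatorname{def}(U\cup A)\ge\operatorname{def}(U)$. If equality holds, maximum matchings of $H-U$ miss only vertices of $O(U)$. Then $O(U)$ contains both $O(U\cup A)=D(H-U)$ and $A$. So $U\cup A$ is better than $U$ unless $A=\emptyset$. This proves the first two assertions of (GE) for $U$.

Suppose that a nonempty $W\subseteq U$ is adjacent to $m\le|W|$ odd components. Then
$$\operatorname{def}(U\setminus W)=\operatorname{def}(U)+|W|-m+m',$$
where $m'$ counts the new odd components meeting $W$. Either $\operatorname{def}$ increases, or $m=|W|$ and $m'=0$, in which case $O$ shrinks. Both are impossible. So $U$ satisfies (GE), whence $U=A(H)$. This proves the claim.

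Now let $\Sigma$ be any family closed under passing to better sets. We show by induction on $|\Sigma\cap J|$ that $\Sigma\cap J$ is empty or contractible. Suppose it has at least two members. Let $U$ be the worst, and let $\Sigma'$ be the family of sets better than $U$. The link of $U$ is the join of $\Sigma'\cap[U_0,U]$ and $\Sigma'\cap[U,U_1]$. By induction each factor is empty or contractible. By the claim $U$ is not locally best, so they are not both empty. Hence the link is contractible, and $\Sigma\cap J\simeq\Sigma'\cap J$ is contractible. ∎

## 3. Local cohomology

Let $\mathbf e_v$ denote the unit vectors. For an edge $e=uv$ put $\chi_e=\mathbf e_u+\mathbf e_v$, and for $F\subseteq E$ put $\chi_F=\sum_{e\in F}\chi_e$. The $\chi_e$ generate a semigroup $S$ with $\Bbbk[S]=\Bbbk[G]$, and $\mathbb ZS$ is the group of weights. Put
$$\mathcal C=\{x\in\mathbb R^V:\ x_u+x_v\ge0\text{ for all }uv\in E\},\qquad B=\{x\in\mathcal C:\|x\|_\infty=1\}.$$
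The cone $\mathcal C$ is pointed and full-dimensional, so $B$ is a ball with the face structure of an $(n-1)$-polytope. An edge $uv$ is *tight* for $x$ if $x_u+x_v=0$. Let $B_F$ be the face on which all edges of $F$ are tight. A vector that is tight on a connected non-bipartite subgraph vanishes on it.

Let $\mathcal P=B\cap\{0,\pm1\}^V$, with $y\le y'$ if $y'$ agrees with $y$ on the support of $y$. Write $U(y),T(y),Z(y)$ for the sets where $y$ equals $1,-1,0$. The condition $y\in\mathcal C$ says that all neighbours of vertices in $T(y)$ lie in $U(y)$. A restriction $y|_X$ is always extended by zero.

For $x\in\mathcal C$ and $\lambda>0$, the *level vector* $x^\lambda$ has entries $\operatorname{sign}x_v$ where $|x_v|\ge\lambda$, and $0$ elsewhere. It lies in $\mathcal C$ and is tight wherever $x$ is, and $x=\int_0^\infty x^\lambda d\lambda$. Hence the order complex of $\mathcal P$ triangulates $B$, and each face $B_F$ is an induced subcomplex.

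For a weight $b$, call a component $C$ *odd* if $b(C)$ is odd. Let $o_b(y)$ count the odd components of $G[Z(y)]$. Put
$$f_b(y)=\langle b,y\rangle-o_b(y),\qquad \mathcal S_b=\{y\in\mathcal P:f_b(y)\ge0\},\qquad \mathcal V_b=\mathcal P\setminus\mathcal S_b .$$
The integer $f_b(y)$ is always **even**. For $F\subseteq E$ and large integers $M$,
$$\mathcal S_{b-2M\chi_F}=\mathcal S_b\cap B_F,\qquad \mathcal V_{b+2M\chi_F}=\mathcal V_b\cap B_F. \tag{1}$$

**Lemma 3.1.** The map $y\mapsto U(y)$ is a homotopy equivalence from each of $\mathcal S_b$ and $\mathcal V_b$ onto its image. The image of $\mathcal S_b$ is $\mathcal A_b$.

*Proof.* Given $U(y)=U_0$, the set $T(y)$ can be any set of isolated vertices of $G-U_0$. Such a vertex $t$ contributes $b_t$, $-(b_t\bmod2)$ or $-b_t$ to $f_b$, according as $y_t=1,0,-1$. This sequence is monotone. So $f_b$ is largest when $T(y)$ is the set $T_0$ of isolated vertices with $b_t<0$. Call this vector $y_0$. It lies in $\mathcal S_b$ exactly when $U_0\in\mathcal A_b$.

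Let $U_0\in\mathcal A_b$. On the fibre $\{y\in\mathcal S_b:U(y)\supseteq U_0\}$, first change the entries $1$ on $T_0$ to $0$, and then change all entries on $T_0$ to $-1$. This gives order-preserving self-maps of the fibre with $y\ge y'\le y''\ge y_0$. So the fibre is contractible, and Quillen's lemma applies.

For $\mathcal V_b$, use the isolated vertices with $b_t\ge0$, which minimize $f_b$. ∎

**Lemma 3.2.** The poset $\mathcal V_b$ is empty if $b\in S$, and contractible otherwise.

*Proof.* By Lemma 3.1, $\mathcal V_b\simeq\{U:d(U)>0\}$, where
$$d(U)=\sum_C\gamma(C)-b(U).$$
The sum is over the components of $G-U$. Here $\gamma(C)=b_t$ for an isolated vertex $t$ with $b_t\ge0$, and $\gamma(C)=b(C)\bmod 2$ otherwise.

Let $V_0=\{v:b_v\le0\}$. Adding a vertex of $V_0$ to $U$ does not decrease $d$, since it replaces a term $0$ or $1$ by a nonnegative integer of the same parity. So $U\mapsto U\cup V_0$ retracts our poset onto its members containing $V_0$. If some $b_v<0$, then $b\notin S$ and $d(\{v\})>0$, so $V_0$ is the least such member.

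Suppose $b\ge0$. Form $H$ by replacing each $v$ by $b_v$ copies, distinct copies of $u$ and $v$ being adjacent when $uv\in E$. Then $b\in S$ if and only if $H$ has a perfect matching. For $U\supseteq V_0$, the number $d(U)$ is the value of $\operatorname{def}$ on the set of all copies of vertices of $U$.

Removing from $X\subseteq V(H)$ a vertex that has a copy outside $X$ does not decrease $\operatorname{def}(X)$. So $\{X:\operatorname{def}(X)>0\}$ deformation retracts onto its members that are unions of full classes of copies. Apply Tutte's theorem and Proposition 2.1. ∎

Let $Y_b$ be the union of the faces of $B$ that contain no element of $\mathcal V_b$.

**Lemma 3.3.** For every $F\subseteq E$, the inclusion of $Y_b\cap B_F$ in the order complex of $\mathcal S_b\cap B_F$ is an isomorphism on integral homology.

*Proof.* Let $\sigma$ be a face not contained in $Y_b$. By (1) and Lemma 3.2, $\mathcal V_b\cap\sigma$ is contractible. In the sphere $\sigma\cup\operatorname{cone}(\partial\sigma)$, the complementary induced subcomplex is $(\mathcal S_b\cap\sigma)\cup\operatorname{cone}(\mathcal S_b\cap\partial\sigma)$. By Alexander duality it is acyclic, so $H_*(\mathcal S_b\cap\sigma,\mathcal S_b\cap\partial\sigma)=0$. Now add the pieces $\mathcal S_b\cap\sigma$, for such $\sigma\subseteq B_F$, in order of dimension. ∎

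**Proof of Theorem A.** The Ishida complex gives $H^i_{\mathfrak m}(\Bbbk[S])_b\cong\widetilde H_{n-1-i}(Y;\Bbbk)$; see [MS, Theorem 13.24] and [Kt, §4]. Here $Y$ is the union of the faces $B_F$ for which $b\in S+\mathbb Z\{\chi_e:e\in F\}$. This condition says that $b+2M\chi_F\in S$ for large $M$. By (1) and Lemma 3.2 it is equivalent to $\mathcal V_b\cap B_F=\emptyset$. So $Y=Y_b$, and Lemmas 3.3 and 3.1 finish the proof. ∎

In particular:
$$\Bbbk[G]\text{ is Cohen–Macaulay}\iff\text{every }\mathcal S_b\text{ is empty or }\Bbbk\text{-acyclic}. \tag{2}$$

## 4. A retraction, and the depth conjecture

Suppose $\mathcal S_b\ne\emptyset$. Fix a generic linear form $p$ that is positive on $\mathcal C\setminus\{0\}$. Let $y^*\in\mathcal P\cup\{0\}$ maximize $\langle b,\cdot\rangle$ and, subject to this, maximize $p$. Then $y^*\neq0$. Put
$$U^*=U(y^*),\quad T^*=T(y^*),\quad K=Z(y^*),\quad \mathcal S^*=\{y\in\mathcal S_b:y\le y^*\}.$$
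Let $y\wedge y^*$ equal $y$ where $y$ and $y^*$ agree, and $0$ elsewhere.

**Lemma 4.1.**

1. Every component of $G[K]$ is non-bipartite.
2. If $y\in\mathcal S_b$, then $y\wedge y^*\in\mathcal S^*$. Hence $\mathcal S^*$ is a deformation retract of $\mathcal S_b$.
3. If $\mathcal S_b$ is not contractible, then $f_b(y^*)\le-2$, the graph $G[K]$ has at least two odd components, and no $y\in\mathcal S^*$ has $U(y)\supseteq\Gamma(K)$.

*Proof.* (1) On a bipartite component we could put $1$ on one colour class and $-1$ on the other. One of the two choices would improve $y^*$.

(2) Let $X$ be the support of $y-y\wedge y^*$. Both $y\wedge y^*$ and $y^*+y|_X$ are level vectors of $y+y^*$, so they lie in $\mathcal P\cup\{0\}$. If $y\wedge y^*=0$, then $y^*+y$ would improve $y^*$. So $y\wedge y^*\in\mathcal P$.

Let $X_j$ be the components of $G[X]$. No edge joins two of them, so $y^*+y|_{X_j}\in\mathcal P\cup\{0\}$. Thus $\langle b,y|_{X_j}\rangle\le0$, and this number is at most $-1$ when $b(X_j)$ is odd. Passing from $y$ to $y\wedge y^*$ increases $o_b$ by at most the number of odd $X_j$. Hence $f_b$ does not decrease.

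(3) We have $y^*\notin\mathcal S^*$, since otherwise $\mathcal S^*$ is a cone. So $o_b(y^*)\ge\langle b,y^*\rangle+2\ge2$. If $y\le y^*$ and $U(y)\supseteq\Gamma(K)$, then $o_b(y)\ge o_b(y^*)$, so $f_b(y)\le f_b(y^*)<0$. ∎

**Proof of Theorem C.** Suppose $H^i_{\mathfrak m}(\Bbbk[G])_b\ne0$ with $i<n$. Then $\mathcal S_b$ is nonempty and not contractible. By Lemma 4.1, $K$ contains an exceptional pair, so $|U^*|\le n-\ell$.

The homotopy equivalence $\mathcal S^*\to\mathcal A_b$ factors through the poset of admissible proper subsets of $U^*$. That poset has dimension at most $|U^*|-2$. Hence $n-1-i\le n-\ell-2$, that is, $i\ge\ell+1$. Also $n\ge\ell+1$ because $G$ is connected.

Finally, $\ell\ge6$ for simple graphs, and without an exceptional pair the depth is $n$. ∎

## 5. Proof of Theorem B

### An obstruction rules out every field

Let $(b,K,N)$ be an obstruction, and suppose that $\Bbbk[G]$ is Cohen–Macaulay. For $I\subseteq N$ put
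$$\mathcal S(I)=\{y\in\mathcal S_b:\ U(y)\cap(K\cup I)=\emptyset\}.$$
All components of $G[K\cup I]$ are non-bipartite. So $\mathcal S(I)=\mathcal S_b\cap B_F$, where $F$ is the edge set of $G[K\cup I]$. By (1) and (2), $\mathcal S(I)$ is empty or $\Bbbk$-acyclic. In the second case its Euler characteristic is $1$, so it has an odd number of nonempty chains.

Count the ordered pairs $(\alpha,\beta)$ of nonempty chains of $\mathcal S(\emptyset)$ with
$$U(\max\alpha)\cap U(\max\beta)\cap N=\emptyset .$$
The number of chains $\alpha$ is odd. For each $\alpha$, the possible $\beta$ are the nonempty chains of $\mathcal S(U(\max\alpha)\cap N)$. This poset is nonempty by the definition of an obstruction. So the number of pairs is odd.

But exchanging $\alpha$ and $\beta$ is an involution, and it has no fixed point because $\emptyset\notin\mathcal T$. This is a contradiction, so condition 1 of the theorem implies condition 3.

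### Constructing an obstruction

Suppose that $\Bbbk[G]$ is not Cohen–Macaulay for some field. By (2), we can choose $b$ such that $\mathcal S_b$ is neither empty nor acyclic, with $|\mathcal S_b|$ minimal.

Let $F_0$ be the set of edges that are tight for all elements of $\mathcal S_b$. By (1) and minimality,
$$\mathcal S_b\cap B_F\text{ is empty or acyclic whenever }F\not\subseteq F_0. \tag{3}$$
Replace $b$ by $b-2M\chi_{F_0}$ with $M$ large. This does not change $\mathcal S_b$, and it makes the vector $y^*$ of Section 4 tight on $F_0$. We use the notation of that section.

Suppose $F$ contains the edges of $G[K]$ and no edge of $G[U^*]$. Then $y\mapsto y\wedge y^*$ preserves tightness on $F$, so
$$\mathcal S_b\cap B_F\simeq\mathcal S^*\cap B_F. \tag{4}$$
Taking $F=E(G[K])$ and using (3), we get $E(G[K])\subseteq F_0$. All other edges of $F_0$ join $T^*$ to $U^*$.

**A digraph.** The *nodes* are the connected components of the graph on $U^*\cup T^*$ formed by the edges of $F_0$. The *arcs* are the edges outside $F_0$ that join $T^*\cup K$ to $U^*$, directed towards $U^*$. We regard $K$ as one additional source.

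For $x\in B_{F_0}$, put $h_x(v)=y^*_vx_v$. This function is constant on nodes and zero on $K$. It is weakly increasing along arcs, and an arc is tight exactly when $h_x$ agrees at its two ends. By (3) and (4), no arc is tight on all of $\mathcal S^*$. So the digraph has no directed cycle.

An *up-set* is a union of nodes that no arc leaves. The vectors $y\le y^*$ in $B_{F_0}$ are the vectors $y^*|_A$ with $A$ a nonempty up-set. We identify $A$ with $y^*|_A$.

**Antipodes.** Let $G^+$ be $G$ with a loop at every vertex of $U^*$. Its sign vectors are the $y\in\mathcal P$ that are nonnegative on $U^*$, and $f_b$ is unchanged on them. Let $Y$ be the complex $Y_b$ of $G^+$. Every $x\in Y$ lies in $B_{F_0}$ and is nonnegative on $U^*$. Moreover,
$$\{v:h_x(v)\ge\lambda\}=x^\lambda\wedge y^*\in\mathcal S^*\qquad(0<\lambda\le1). \tag{5}$$

The retraction in (4) also works for $G^+$. So by Lemma 3.3, $Y\cap B_\delta$ has the homology of $\mathcal S^*\cap B_\delta$ for every set $\delta$ of arcs. In particular, $Y$ is nonempty and not acyclic. We claim:

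$(\star)$ *For every $A\in\mathcal S^*$ there is $x\in Y$ such that no arc is tight for both $A$ and $x$.*

Otherwise $Y$ is covered by the subcomplexes $Y\cap B_{\{e\}}$, where $e$ runs over the arcs tight for $A$. For a nonempty set $\delta$ of such arcs, $\mathcal S^*\cap B_\delta$ contains $A$, and so is acyclic by (3) and (4). Thus all intersections in the cover are acyclic. By Mayer–Vietoris $Y$ is acyclic, a contradiction.

**Four properties.** Let $\Pi$ be the poset of nodes reachable from $K$ along arcs. Its nodes cover $\Gamma(K)$. Choose a vertex of $\Gamma(K)$ in each minimal node of $\Pi$, and let $N_0$ be the set of chosen vertices. A *sink* is a node that no arc leaves.

**(P1)** *No $A\in\mathcal S^*$ contains $N_0$.*

Such an up-set would contain $\Gamma(K)$, contrary to Lemma 4.1(3).

**(P2)** *For each $A\in\mathcal S^*$ there is $A'\in\mathcal S^*$ with $N_0\subseteq A\cup A'$. In particular, by (P1), $A$ meets $N_0$.*

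Take $x$ from $(\star)$. For $u\in N_0\setminus A$, an arc from $K$ to $u$ is tight for $A$, so $h_x(u)>0$. Apply (5) with small $\lambda$.

**(P3)** *For each $A\in\mathcal S^*$ there is $A'\in\mathcal S^*$ such that $A\cap A'$ is a union of sinks.*

Take $x$ from $(\star)$, and apply (5) with $\lambda=1$. An arc leaving a node in $A\cap A'$ would be tight for both $A$ and $x$.

**(P4)** *A sink $P\in\Pi$ either belongs to $\mathcal S^*$ or is contained in every member of $\mathcal S^*$.*

Suppose $P\not\subseteq A$ for some $A\in\mathcal S^*$. All arcs entering $P$ are tight for $A$, so none is tight for the point $x$ given by $(\star)$. One of these arcs starts in $K$ or in a node of $\Pi$, where $h_x\ge0$. So $h_x>0$ on $P$.

An edge of $G^+$ that is not tight for $P$ is either an arc entering $P$, or an edge or loop of $G^+[U^*]$ meeting $P$. None of these is tight for $x$. Hence $P$ lies in the smallest face containing $x$. That face lies in $Y$, so $P\in\mathcal S^*$.

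**Conclusion.** There are two cases.

*Case I: no sink of $\Pi$ belongs to $\mathcal S^*$.* By (P4), every member of $\mathcal S^*$ contains all sinks of $\Pi$. Let $N$ consist of the vertices of $N_0$ that are not in sinks. If some $A\in\mathcal S^*$ missed $N$, the set $A'$ in (P2) would contain $N_0$, contrary to (P1). So all sets $A\cap N$ are nonempty. By (P3), each is disjoint from another.

*Case II: some sink of $\Pi$ belongs to $\mathcal S^*$.* By (P4), all sinks of $\Pi$ do. By (P2) each of them meets $N_0$, and so is minimal in $\Pi$. Hence $\Pi=\{P_1,\dots,P_s\}$ consists of sinks, all in $\mathcal S^*$. Take $N=N_0$. Every singleton of $N$ has the form $A\cap N$. Every set $A\cap N$ is nonempty and proper, so it is disjoint from one of these singletons.

In both cases, Lemmas 3.1 and 4.1(2) give $\mathcal T=\{A\cap N:A\in\mathcal S^*\}$. So $(b,K,N)$ is an obstruction, and condition 3 implies condition 2. Condition 2 trivially implies condition 1. ∎

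## 6. Proof of Theorem D

From now on $G$ is simple. For $y\in\mathcal P$, let $\kappa(y)$ be the number of non-bipartite components of $G[Z(y)]$. Call $y$ *connected* if the edges between $U(y)$ and $T(y)$ connect its support. The vertices of the polytope $B$ are the *facet vectors*, that is, the $y$ for which $(U(y),T(y))$ is a facet pair.

We can extend $y$ over each bipartite component of $G[Z(y)]$ by putting $1$ on one colour class and $-1$ on the other. We use this in two ways.

First, if $y$ is connected, the signs can be chosen so that the result is a facet vector. So in a thin graph, $\kappa(y)\le2$ for all connected $y$.

Second, the signs can be chosen so that $\langle b,\cdot\rangle$ does not decrease. Call the result $\hat y$. Since $f_b$ is even,
$$\langle b,y\rangle\ge\kappa(y)-1\quad\Longrightarrow\quad\hat y\in\mathcal S_b. \tag{6}$$

### Necessity

Let $W$ be an odd separator whose hypergraph has components $W_1,\dots,W_s$, with $s\ge2$. Choose vertices $q,q'$ in two distinct non-bipartite components of $G-W$ with neighbourhood $W$. Let $K$ be the union of all non-bipartite components of $G-W$. Let $F$ consist of the edges of $G-W$ and the edges from one-sided components to $W$. Put $b=\mathbf e_q+\mathbf e_{q'}-2M\chi_F$, with $M$ large.

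A vector $y\in\mathcal P\cap B_F$ vanishes on $K$, is nonnegative on $W$, and is constant on each $W_i$. If it vanished on $W$, it would vanish on every bipartite component as well. So $U(y)\cap W$ is a nonempty union of sets $W_i$.

Each single $W_i$ occurs: put $1$ on $W_i$ and extend tightly over the adjacent one-sided components. By (1), $y\in\mathcal S_b$ exactly when $q$ and $q'$ lie in the same component of $G[Z(y)]$, that is, when $W\not\subseteq U(y)$. So $(b,K,W)$ is an obstruction.

### Sufficiency

Suppose that $G$ is thin and all odd separators are tied, but $\Bbbk[G]$ is not Cohen–Macaulay. We use the weight $b$ and the notation constructed in Section 5. By (P2) and Lemma 4.1(2), every $y\in\mathcal S_b$ is nonzero somewhere on $\Gamma(K)$.

A *piece* is a component of the graph on $U^*\cup T^*$ formed by all $T^*$–$U^*$ edges. Pieces are connected up-sets.

**Step 1: separators.** Let $K_1,K_2$ be distinct components of $G[K]$, and let $W$ be a minimal subset of $\Gamma(K_1)$ separating them. By minimality $W$ is an odd separator, so it is tied.

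Let $D$ be a one-sided component of $G-W$. It misses $K\cup\Gamma(K)$. If $y\in\mathcal P$ is supported in $D$, then $\kappa(y)=1$ and $\hat y$ is supported in $D$. Hence $\hat y\notin\mathcal S_b$. By (6) and the decomposition into level vectors,
$$\langle b,x\rangle<0\quad\text{for every nonzero }x\in\mathcal C\text{ supported in }D. \tag{7}$$

Let $r_D$ be $1$ on the colour class of $D$ adjacent to $W$, and $-1$ on the other class. Then $x=y^*|_D+r_D$ lies in $\mathcal C$, and $y^*-x\in\mathcal P$. By (7) and the maximality of $y^*$, we get $x=0$. So $y^*|_D=-r_D$, and $D\cup\Gamma(D)$ is connected by $T^*$–$U^*$ edges. Since $W$ is tied, it lies in a single piece.

If a piece $Q$ is adjacent to both $K_1$ and $K_2$, then it meets $W$. So it contains $W$ and separates $K_1$ from $K_2$. As $\kappa(Q)\le2$, *each piece is adjacent to at most two components of $G[K]$*.

**Step 2: $\langle b,y^*\rangle=0$.** Suppose instead that $\langle b,y^*\rangle\ge1$.

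In Case I, choose a piece $Q$ with $\langle b,Q\rangle\ge1$. By (6), $\hat Q\in\mathcal S_b$, so $\hat Q$ is nonzero on every sink of $\Pi$. Every piece adjacent to $K$ contains such a sink, and $\hat Q$ vanishes on all these pieces other than $Q$. So $Q$ is the only piece adjacent to $K$. By Step 1, $G[K]$ has at most two components. Hence $f_b(y^*)\ge-1$, contrary to Lemma 4.1(3).

In Case II, (P1) and (P2) give, for each $i$, a member $A_i\in\mathcal S^*$ containing every $P_j$ except $P_i$. By Step 1, $P_i$ is adjacent to at most two components of $G[K]$. So $o_b(y^*)\le o_b(A_i)+2$, and
$$-2\ge f_b(y^*)\ge f_b(A_i)+\langle b,y^*\rangle-\langle b,A_i\rangle-2 .$$
Hence each $A_i$ maximizes $\langle b,\cdot\rangle$. So does $\bigcap_iA_i$, since $\langle b,\cdot\rangle$ is modular on up-sets. This intersection misses $K\cup\Gamma(K)$, and it contains a connected up-set $Q$ with $\langle b,Q\rangle\ge1$. Then $\hat Q\in\mathcal S_b$ vanishes on $\Gamma(K)$, a contradiction.

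**Step 3: the contradiction.** By Step 2 and Farkas' lemma, $-b=\sum\lambda_e\chi_e$ with all $\lambda_e\ge0$. Every $y\in\mathcal S_b$ has $\langle b,y\rangle=0=o_b(y)$. So the edges with $\lambda_e>0$ lie in $F_0$. Hence every node $P$ has $\langle b,y^*|_P\rangle=0$, and $b(P)$ is even.

It follows that a nonempty up-set contained in a member of $\mathcal S^*$ is itself a member. By (P2), every member contains a sink of $\Pi$. So we are in Case II, and $s\ge2$ by (P1).

Take two odd components $K_1,K_2$ of $G[K]$, and take $W$ as in Step 1. The sets $A_i$ of Step 2 have $o_b(A_i)=0$, so $K_1$ and $K_2$ are both adjacent to every $P_i$. Thus $W$ meets every $P_i$, and $W\subseteq\bigcup_iP_i$. Since $W$ is tied, there is a one-sided component $D$ such that $\Gamma(D)$ meets two different $P_i$.

No $T^*$–$U^*$ edge joins two sinks. So by Step 1, $D_0=D\setminus\bigcup_iP_i$ is nonempty, and it is a union of nodes. The neighbours of a vertex of $D_0\cap U^*$ lie in $D\cap T^*$. They lie in no $P_i$, because each $P_i$ is an up-set. Hence $-y^*|_{D_0}\in\mathcal P$. Its pairing with $b$ is zero, contradicting (7). ∎

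## 7. Proof of Theorem E

Each side of the equivalence implies that $\Bbbk[G]$ is Cohen–Macaulay (for conditions 1 and 2, by Theorem D). So assume this. Then condition 2 holds.

Condition $(S_2)$ says that $S$ is the intersection of its localizations at the facets [Kt, §5]. By Section 3, this means
$$S=\{b:\ f_b(y)\ge0\text{ for all facet vectors }y\}. \tag{8}$$
By Section 3 and local duality, the canonical module is one-dimensional in the degrees
$$\Omega=\{c:\ \mathcal S_{-c}=\emptyset\}=\{c:\ f_{-c}(y)\le-2\text{ for all facet vectors }y\},$$
and zero in all others. It is torsion-free. So $\Bbbk[G]$ is Gorenstein if and only if $\Omega=a+S$ for some weight $a$.

**The equality $\Omega=a+S$ is equivalent to condition 3.** Suppose $\Omega=a+S$. Fix a facet vector $y$, with set of tight edges $F$. Adding $2M\chi_F$ to $b$ makes the inequalities of all other facets hold, for $b\in S$ and for $a+b\in\Omega$. So for every weight $b$,
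$$f_b(y)\ge0\iff f_{-a-b}(y)\le-2 .$$
Adding $2\mathbf e_u$ to $b$, with $u\in U(y)$, changes these two even integers by $2$ and $-2$. Hence their sum is $-2$. That is,
$$\langle a,y\rangle+o_b(y)+o_{a+b}(y)=2\quad\text{for all weights }b. \tag{9}$$
Compare $b=0$ with $b=\mathbf e_u+\mathbf e_v$, where $v$ lies in a component $C$ of $G[Z(y)]$. This shows that $a(C)$ is odd. Then (9) gives $\langle a,y\rangle=2-\kappa(y)$.

Conversely, condition 3 implies that $a$ is a weight and that (9) holds. By (8), $\Omega=a+S$.

**The equality $\Omega=a+S$ forces $G$ to be thin.** Since $a\in\Omega$, we have $\mathcal S_{-a}=\emptyset$. So (6) gives
$$\langle a,z\rangle\ge2-\kappa(z)\quad\text{for all }z\in\mathcal P, \tag{10}$$
with equality for facet vectors.

Suppose that some facet vector $y$ has $\kappa(y)\ge3$, or equivalently $\langle a,y\rangle<0$. Choose one with $Z(y)$ maximal. Let $u\in U(y)$ have a neighbour $v\in Z(y)$. The vector that is $-1$ at $u$ and $1$ elsewhere lies in $\mathcal C$. So some facet vector $y'$ has $y'_u=-1$.

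Let $X=\{w:y_wy'_w=-1\}$. Obtain $z$ and $z'$ from $y$ and $y'$ by setting the entries on $X$ to zero. Then $z+z'=y+y'$.

Both $z$ and $z'$ lie in $\mathcal C$. Indeed, if $t\in T(y)$ has a neighbour in $X$, that neighbour lies in $T(y')$, so $y'_t=1$ and $t\in X$. The same holds with $y$ and $y'$ exchanged. Also $z'\ne0$, because $z'_v=1$.

The graph $G[X]$ is bipartite, since it is covered by the independent sets $T(y)$ and $T(y')$. So every non-bipartite component of $G[Z(y')\cup X]$ contains a component of $G[Z(y')]$, and $\kappa(z')\le\kappa(y')$. By (10), $\langle a,z'\rangle\ge\langle a,y'\rangle$. Therefore $\langle a,z\rangle\le\langle a,y\rangle<0$.

Write $z$ as a positive combination of facet vectors. One of them, $y''$, has $\langle a,y''\rangle<0$. It is tight wherever $z$ is, so it vanishes on the non-bipartite components of $G[Z(z)]$. These contain $Z(y)\cup\{u\}$, which contradicts the choice of $y$. ∎

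## 8. Examples

**8.1. Local cohomology depends on the field.** Let $\Delta$ be a simplicial complex with vertex set $[m]$, not a simplex. Start with the complete graph on $[m]$. For each minimal non-face $\sigma$, add two triangles and join one vertex of each to all of $\sigma$. Put $b=0$ on $[m]$ and $b=-1$ elsewhere.

No set meeting an added triangle is admissible. A nonempty $U\subseteq[m]$ is admissible exactly when it contains no $\sigma$. So $\mathcal A_b$ is the face poset of $\Delta$.

**8.2. Condition $(S_2)$ does not suffice.** For $r,k\ge1$, let $G_{r,k}$ be the join of an edge $cd$ with the disjoint union of $r$ single vertices and $k$ triangles. Then $\Bbbk[G_{r,k}]$ is Cohen–Macaulay if and only if $k\le r+1$.

If $k\ge r+2$, put $b=0$ on $c,d$ and $b=-1$ on the single vertices, and make exactly $r+2$ triangles odd. Let $K$ be the union of the triangles and $N=\{c,d\}$. Then $\mathcal T=\{\{c\},\{d\}\}$.

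Conversely, in the obstruction of Section 5 the graph $G[K]$ is disconnected. So $K$ is a union of some of the $k$ triangles, and $\mathcal T=\{\{c\},\{d\}\}$. This forces $b\le-1$ on the single vertices and $b_c,b_d\ge0$. If $k\le r+1$, then $\{c,d\}$ is admissible by parity, a contradiction.

All these rings satisfy (8), and hence $(S_2)$. To see this, let $b$ satisfy the facet inequalities. Then $b\ge0$ and $\langle b,\cdot\rangle\ge0$ on $\mathcal C$. If $\{c,d\}\not\subseteq U(y)$, then $o_b(y)\le1$, so $f_b(y)\ge0$. Among the other $y$, the minimum of $f_b$ is attained at a vector that is $-1$ on the single vertices and, up to order, $(0,0,0)$ or $(1,1,-1)$ on each triangle. This is a facet vector.

The only odd separator of $G_{1,3}$ is $\{c,d\}$, and it is tied. So thinness cannot be dropped from Theorem D.

**8.3. A 2-connected, non-normal Gorenstein graph.** Take $K_{2,6}$ with sides $\{c,d\}$ and $\{w_1,w_2,v_1,v_2,v_1',v_2'\}$. Add vertices $t,t'$ and the edges of the triangles $tv_1v_2$ and $t'v_1'v_2'$. These triangles form an exceptional pair. The only odd separator is $\{c,d\}$, and it is tied by $w_1$.

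Every single vertex gives a facet pair. The nonempty sets $T$ in facet pairs are:

* $\{t\}$, $\{t'\}$ and $\{c,d,t,t'\}$;
* $\{w_1,w_2\}$ together with at most one $v_i$ and at most one $v_j'$.

The conditions of Theorem E hold with $a=(1,\dots,1)$. By contrast, the edge ring of a 2-connected complete intersection graph is always normal [TT, Theorem 6.3].

## References

* [BGR] I. Bermejo, I. García-Marco, E. Reyes, *Graphs and complete intersection toric ideals*, arXiv:1210.1950.
* [Bj] A. Björner, *Topological methods*, in Handbook of Combinatorics, Elsevier, 1995.
* [DS] R. Dinu, N. Shibu Deepthi, *On the $(S_2)$-condition of edge rings for cactus graphs*, arXiv:2402.17413.
* [HHKO] T. Hibi, A. Higashitani, K. Kimura, A. O'Keefe, *Depth of edge rings arising from finite graphs*, arXiv:1009.1472.
* [HK] T. Hibi, L. Katthän, *Edge rings satisfying Serre's condition $(R_1)$*, Proc. Amer. Math. Soc. 142 (2014).
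* [HiK] A. Higashitani, K. Kimura, *A necessary condition for an edge ring to satisfy Serre's condition $(S_2)$*, Adv. Stud. Pure Math. 77 (2018).
* [Ho] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972).
* [KHO] S. Kara, H. T. Hà, A. O'Keefe, *Algebraic properties of toric rings of graphs*, arXiv:1703.08270.
* [Kt] L. Katthän, *Non-normal affine monoids*, arXiv:1209.6258.
* [Kz] M. Katzman, *Bipartite graphs whose edge algebras are complete intersections*, J. Algebra 220 (1999).
* [La] J. Lawrence, *Lopsided sets and orthant-intersection by convex sets*, Pacific J. Math. 104 (1983).
* [LP] L. Lovász, M. Plummer, *Matching Theory*, North-Holland, 1986.
* [MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
* [OH1] H. Ohsugi, T. Hibi, *Normal polytopes arising from finite graphs*, J. Algebra 207 (1998).
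* [OH2] H. Ohsugi, T. Hibi, *Special simplices and Gorenstein toric rings*, arXiv:math/0503666.
* [SD] N. Shibu Deepthi, *Non-normal edge rings satisfying $(S_2)$-condition*, arXiv:2207.01217.
* [SVV] A. Simis, W. Vasconcelos, R. Villarreal, *The integral closure of subrings associated to graphs*, J. Algebra 199 (1998).
* [TH] N. V. Trung, L. T. Hoa, *Affine semigroups and Cohen–Macaulay rings generated by monomials*, Trans. Amer. Math. Soc. 298 (1986).
* [TT] C. Tatakis, A. Thoma, *On complete intersection toric ideals of graphs*, arXiv:1110.1059.
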